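\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\Line}{\overline}
\newcommand{\EE}{\mathbb{E}}

\title{Metric spaces with a bounded number of distances have $\Omega(n^{4/3})$ lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Aboulker, Chen, Huzhang, Kapadia and Supko proved that a metric
  space with $n$ points and a bounded number of distinct distances
  has $\Omega(n)$ lines. They conjectured that it has
  $\Omega(n^{4/3})$ lines, which would be optimal. We prove this
  conjecture. More generally, if no geodesic has more than $h$
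  points, then there are $\Omega(\min\{n^{4/3}h^{-2/3},n^2h^{-2}\})$
  lines. In particular, the Chen-Chvátal conjecture holds for all
  metric spaces whose geodesics have at most $\varepsilon\sqrt n$
  points, for an absolute constant $\varepsilon>0$. We extend the
  good pairs of Aboulker, Beaudou, Matamala and Zamora to metric
  spaces, use them to confine the problem to a sphere, and count
  lines there by a weighted discharging.
\end{abstract}

\section{Introduction}

Unless they are collinear, $n$ points of the Euclidean plane span at
least $n$ lines. This is a special case of a theorem of de Bruijn
and Erd\H{o}s~\cite{debruijn_erdos}. When no line is rich, much more
is true: Beck~\cite{beck} proved that if at most $h$ of the points
are collinear, then they span $\Omega(n(n-h))$ lines.

Both questions make sense in a finite metric space $(V,d)$. A
sequence $x_1,\ldots,x_k$ of distinct points is a {\em geodesic} if
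\[
  d(x_1,x_k)=d(x_1,x_2)+\cdots+d(x_{k-1},x_k),
\]
and we then write $[x_1\ldots x_k]$. Three points are {\em
  collinear} if they form a geodesic in some order. The {\em line}
$\Line{ab}$ generated by two distinct points consists of $a$, $b$
and all points collinear with them. It is {\em universal} if it
contains every point. Chen and Chvátal~\cite{chen_chvatal}
conjectured that a metric space on $n\geq 2$ points has a universal
line or at least $n$ lines. The best published general bound, due to
Huang~\cite{huang}, is $\Omega(n^{2/3})$. The conjecture is known
for several classes of graph metrics, such as \{house, hole\}-free
graphs~\cite{abmz} and graphs of
diameter~3~\cite{matamala_villarroel}. We refer to Chvátal's
survey~\cite{survey} for its history.

Spaces with few distances appear to have far more than $n$ lines,
whether or not one of them is universal. Chiniforooshan and
Chvátal~\cite{chiniforooshan_chvatal} proved that distances in
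$\{0,1,2\}$ force $\Omega(n^{4/3})$ lines, and that complete
multipartite graphs attain this order. Aboulker, Chen, Huzhang,
Kapadia and Supko~\cite{achks} extended the bound to distances in
$\{0,1,2,3\}$ and to graphs of bounded diameter. For $k$ arbitrary
distances they obtained $\Omega(n/k)$ lines, and they
conjectured~\cite[Conjecture 1.3]{achks} that there are
$\Omega(n^{4/3})$ lines whenever $k$ is constant.

We prove their conjecture. It follows from a statement in the spirit
of Beck's theorem, where only the size of geodesics is restricted.

\begin{theorem}
  \label{thm:main}
  There is a constant $c>0$ such that every metric space on
  $n\geq2$ points, in which no geodesic has more than $h$ points,
  has at least
  \[
    c\cdot\min\left\{\frac{n^{4/3}}{h^{2/3}},\ \frac{n^2}{h^2}\right\}
  \]
  distinct lines.
\end{theorem}

The bound is tight, up to the value of $c$, for every constant
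$h\geq3$ and in the whole range $\sqrt n\leq h\leq n$ (see the
Discussion). Distances from the first point of a geodesic to the
others are all different, so a space with $k$ nonzero distances
satisfies the hypothesis with $h=k+1$.

\begin{corollary}
  \label{coro:distances}
  Every metric space on $n\geq2$ points with at most $k\leq\sqrt n$
  distinct nonzero distances has $\Omega(n^{4/3}/k^{2/3})$ lines.
\end{corollary}

The same conclusion holds if the ratio between the largest and the
smallest nonzero distance is at most $k\leq\sqrt n$. The earlier
bound in that setting was
$\Omega((n/k)^{2/3})$~\cite{chiniforooshan_chvatal}.
Theorem~\ref{thm:main} also gives a new case of the Chen-Chvátal
conjecture.

\begin{corollary}
  \label{coro:cc}
  There is a constant $\varepsilon>0$ such that every metric space
  on $n\geq2$ points, in which no geodesic has more than
  $\varepsilon\sqrt n$ points, has at least $n$ distinct lines.
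\end{corollary}

\paragraph{The proof in brief}
Our starting point is the method of Aboulker, Beaudou, Matamala and
Zamora~\cite{abmz}. When two edges $ba$ and $ba'$ of a graph
generate the same line, they call $aa'$ a {\em good pair}. The lines
of good pairs make up for the coincidences among the lines of edges,
and a discharging argument does the accounting. We follow this plan
with no graph at hand. We fix an origin and consider the pairs whose
length is at least the distance from either end to the origin. For a
suitable origin, about a third of all pairs or more are of this
kind. Disjoint pairs that generate the same line are bounded in
Section~\ref{sec:matchings}. In Section~\ref{sec:long} we show that
almost all remaining coincidences come from good pairs, which are
diametrically opposite on a sphere around the origin. This confines
the problem to a single sphere (Section~\ref{sec:sphere}). There,
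many good pairs may still share a line, but then their ends are far
from many other points, and this produces further lines. We balance
the two effects by discharging with weights that solve a convex
program (Sections~\ref{sec:weights} and~\ref{sec:count}).

\section{Preliminaries, notation, earlier results}

From now on $(V,d)$ has $n\geq2$ points and $m$ lines, and its
geodesics have at most $h$ points. The {\em interval} $I(a,b)$ is
the set of points $z$ with $d(a,z)+d(z,b)=d(a,b)$. Its points other
than $a$ and $b$ are {\em interior} to the pair $ab$. The {\em
  length} of this pair is $d(a,b)$. We use freely that a subsequence
of a geodesic is a geodesic, and that a point interior to two
consecutive terms of a geodesic can be inserted between them. The
lines of a subspace are traces of lines of $V$, so a subspace has at
most $m$ lines.

\subsection{Pairs with a common line}

Following Chen~\cite{chen}, a pair is {\em simple} if it has no
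interior point. We call a pair $ab$ {\em maximal} if
$\Line{ab}=I(a,b)$. Four distinct points $(p,q,r,s)$ form a {\em
  parallelogram} if $[pqr]$, $[qrs]$, $[rsp]$ and $[spq]$. Opposite
sides of a parallelogram have equal lengths, and so do its {\em
  diagonals} $pr$ and $qs$. The next theorem is the only earlier
result on lines that our proof needs.

\begin{theorem}[{\cite[Section 6]{achks}, see also~\cite[Sections 2 and 3]{huang}}]
  \label{thm:relations}
  In a metric space, two distinct pairs that generate the same line
  are
  \begin{itemize}
  \item {\em $\alpha$-related}: their three or four points form a
    geodesic in some order, or
  \item {\em $\beta$-related}: they are opposite sides of a
    parallelogram and both are simple, or
  \item {\em $\gamma$-related}: they are the diagonals of a
    parallelogram and both are maximal.
  \end{itemize}
\end{theorem}

Two distinct $\alpha$-related pairs {\em overlap} if an end of one
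is interior to the other. If they do not overlap, they can be
written $ab$ and $b'a'$ with $a,b,b',a'$ in this order on the
geodesic, where possibly $b=b'$. In that case they have no common
interior point.

\subsection{Geodesics through a point}

Fix a point $v$. For $x,y\neq v$, write $x\leq_v y$ if $x\in
I(v,y)$. This is a partial order. Its chains are geodesics, so they
have at most $h$ points. We say that $x$ and $y$ are {\em opposite}
if $[xvy]$.

\begin{observation}
  \label{obs:chain}
  If $x\leq_v y$ and $x\leq_v z$, then $y$ and $z$ are not opposite,
  because $d(y,z)\leq d(y,x)+d(x,z)<d(y,v)+d(v,z)$.
\end{observation}

The argument for the first lemma appears
in~\cite{achks,chiniforooshan_chvatal}.

\begin{lemma}
  \label{lem:star}
  A point belongs to at most $2h\sqrt m$ pairs generating a given
  line.
\end{lemma}

\begin{proof}
  Let $A$ be the set of points $a$ with $\Line{va}=\ell$. Any two of
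  them are comparable for $\leq_v$ or opposite. By
  Observation~\ref{obs:chain}, the points of $A$ above a given one
  form a chain. Thus $|A|\leq hp$, where $p$ is the number of
  minimal elements of $A$. These are pairwise opposite, so any three
  of them satisfy $d(a,b)+d(b,c)=d(a,c)+2d(v,b)$ and are not
  collinear. Hence $\binom p2\leq m$, and $p\leq2\sqrt m$.
\end{proof}

The second lemma is akin to Huang's description of interlocked
pairs~\cite[Section 4]{huang}.

\begin{lemma}
  \label{lem:chains}
  Consider a family of pairwise $\alpha$-related pairs with a common
  interior point $v$. There are two chains of $\leq_v$ such that
  every pair of the family has one end in each. In particular, the
  family has at most $h^2$ members.
\end{lemma}

\begin{proof}
  Two members $ab$ and $ce$ overlap, so we can name their ends in
  such a way that $a$ and $c$ both precede $b$ and $e$ on their
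  geodesic. Then
  \[
    d(a,e)+d(c,b)=d(a,b)+d(c,e)=d(a,v)+d(v,e)+d(c,v)+d(v,b),
  \]
  which forces $[ave]$ and $[cvb]$. It follows that
  \[
    d(b,e)=|d(a,b)-d(a,e)|=|d(v,b)-d(v,e)|.
  \]
  So $b$ and $e$ are comparable (possibly equal), and likewise $a$
  and $c$.

  Among all ends of members, let $x$ be one nearest to $v$, and let
  $X$ be the set of ends $y$ with $x\leq_v y$. Any two ends are
  comparable or opposite, so $X$ is a chain by
  Observation~\ref{obs:chain}. Each member has an end comparable
  with $x$, and this end lies in $X$. Given two members, their ends
  in $X$ are comparable, and therefore so are their other ends.
  These other ends form the second chain.
\end{proof}

\begin{corollary}
  \label{coro:overlap}
  A family of pairwise overlapping pairs has at most $2h^2+1$
  members.
\end{corollary}

\begin{proof}
  Let $ab$ be a shortest member. Another member cannot lie within
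  $ab$ on their common geodesic, so it has $a$ or $b$ as an interior
  point. Apply Lemma~\ref{lem:chains} at $a$ and at $b$.
\end{proof}

\section{Structure of $\beta$- and $\gamma$-relations: small matchings}
\label{sec:matchings}

We bound here the families of pairs that are pairwise
$\gamma$-related or pairwise $\beta$-related. For distances in
$\{0,1,2\}$, such a family of size $g$ yields $\binom g2$
lines~\cite{chiniforooshan_chvatal}. For the $\gamma$-relation, this
remains true in every metric space.

\begin{proposition}
  \label{prop:gamma}
  The maximal pairs generating a given line are pairwise
  $\gamma$-related, and there are at most $2\sqrt m$ of them.
\end{proposition}

\begin{proof}
  Two distinct such pairs have the same interval, so they are not
  both simple. If they were $\alpha$-related, the two extreme points
  of their geodesic would lie in both intervals, and hence would be
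  the ends of both pairs. So they are $\gamma$-related. In
  particular they are disjoint and have a common length $D$.

  Suppose there are $g\geq2$ such pairs, and let $Z$ be their union.
  For the rest of this proof, lines, intervals and interior points
  are taken in the subspace $Z$. Write $z'$ for the point paired
  with $z$. We have $d(x,z)+d(z,x')=D$ for all $x,z\in Z$. Hence
  $z\mapsto z'$ is an isometry, and $c\in I(a,z)$ is equivalent to
  $z\in I(c,a')$. For $c\notin\{a,a'\}$ this gives
  \[
    \Line{ac}=I(a,c)\cup I(c,a')\cup I(a,c').
  \]

  We attach a line to any two of our pairs $aa'$ and $cc'$. If $ac$
  and $a'c$ are both simple, so is $ac'$, and we take
  $\Line{ac}=\{a,a',c,c'\}$. These lines are pairwise distinct and
  invariant under the isometry.

  Otherwise, we may assume that $ac$ is not simple, and we take
  $\Line{ac}$. If $z$ is interior to $ac$, then the distances
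  $D-d(a,z)$ and $D-d(c,z)$ from $z'$ to $a$ and $c$ differ by less
  than $d(a,c)$, and their sum is $2D-d(a,c)>d(a,c)$. So
  $z'\notin\Line{ac}$. On the other hand, the isometry exchanges
  $I(c,a')$ and $I(a,c')$. Thus the interior points of $ac$ are
  exactly the points $z$ of the line for which $z'$ is off the line.
  In particular this line is not invariant.

  Suppose that two distinct pairs chosen in this second way generate
  the same line. They have the same nonempty set of interior points.
  They are neither simple nor maximal (note that
  $a'\in\Line{ac}\setminus I(a,c)$), so they are $\alpha$-related,
  and they overlap. An end of one of them is then interior to both,
  which is absurd. We have found $\binom g2$ distinct lines, so
  $g\leq2\sqrt m$.
\end{proof}

For the $\beta$-relation we prove a bound on average over all lines.

\begin{proposition}
  \label{prop:beta}
  For each line $\ell$, let $M_\ell$ be a set of pairwise
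  $\beta$-related pairs generating $\ell$. Then
  \[
    \sum_\ell|M_\ell|\leq4hm^{3/2}+8nh^{1/2}m^{3/4}.
  \]
\end{proposition}

\begin{proof}
  Consider a line $\ell$ with $\nu:=|M_\ell|\geq4\sqrt m$. The
  members of $M_\ell$ are disjoint, and we write $p'$ for the point
  paired with $p$. Any two members span a parallelogram. If $pq$ is
  one of its diagonals, then $p'q'$ is the other, and $p'$ and $q'$
  are interior to $pq$. Let $\Gamma_\ell$ be the graph on $M_\ell$
  where two members are adjacent if at least one of their diagonals
  is not maximal.

  \paragraph{The graph $\Gamma_\ell$ has many edges}
  Select one end in each member. Let $(P,Q)$ be an ordered couple of
  distinct nonadjacent members, and let $pq$ be their diagonal at
  the selected end $p$ of $P$. Call $(P,Q)$ {\em private} if no
  couple $\{R,S\}\neq\{P,Q\}$ has a maximal diagonal generating
  $\Line{pq}$. At most $2m$ ordered couples are private.

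  Suppose that $(P,Q)$ is not private, and let $rs$ be such a
  diagonal, with $r\in R$ and $s\in S$. By
  Proposition~\ref{prop:gamma}, the pairs $pq$ and $rs$ are disjoint
  and have the same length and the same interval. If $r$ were one of
  $p',q'$, the other one would lie in $I(r,s)$ at distance $d(r,s)$
  from $r$. It would be $s$, contrary to $\{R,S\}\neq\{P,Q\}$. The
  same holds with $r$ and $s$ exchanged. So $P,Q,R,S$ are distinct,
  and both $p$ and $p'$ are interior to $rs$. Hence neither $rp$ nor
  $rp'$ is maximal. One of them is a diagonal of $\{P,R\}$, so $R$
  is adjacent to $P$. Similarly $S$ is adjacent to $P$.

  Given $P$, there are thus at most $\deg(P)^2$ possibilities for
  $rs$. Each determines $Q$, since $p$ lies in only one maximal pair
  generating $\Line{rs}$. So $P$ is the first term of at most
  $\min\{\nu,\deg(P)^2\}\leq\sqrt\nu\deg(P)$ nonadjacent couples
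  that are not private. Counting all ordered couples, we get
  \[
    \nu(\nu-1)\leq 2|E(\Gamma_\ell)|+2m+2\sqrt\nu\,|E(\Gamma_\ell)|.
  \]
  Since $\nu\geq4$ and $m\leq\nu^2/16$, it follows that
  $|E(\Gamma_\ell)|\geq\nu^{3/2}/8$.

  \paragraph{All these graphs together have few edges}
  For each edge of each $\Gamma_\ell$, choose a diagonal $pq$ that
  is not maximal, and record the triple $(p,v,q)$ where $v=p'$. This
  triple determines the line $\ell=\Line{pv}$ and the edge. Now fix
  the point $v$ and the line $\Line{pq}$. The corresponding pairs
  $pq$ are neither simple nor maximal, so they are pairwise
  $\alpha$-related, and Lemma~\ref{lem:chains} applies at $v$. Since
  $pv$ is simple, $p$ is the least element of its chain. This leaves
  at most $2h$ choices for $(p,q)$. So there are at most $2hnm$
  triples, and
  \[
    \sum_{\ell\,:\,|M_\ell|\geq4\sqrt m}|M_\ell|^{3/2}\leq16hnm.
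  \]
  The sets with $|M_\ell|>4h\sqrt m$ therefore have total size at
  most $8nh^{1/2}m^{3/4}$. The other sets have total size at most
  $4hm^{3/2}$.
\end{proof}

\section{Structure of long pairs: stars and spheres}
\label{sec:long}

Fix a point $\omega$, the {\em origin}, and write $|a|$ for
$d(\omega,a)$. A pair $ab$ is {\em long} if
$d(a,b)\geq\max\{|a|,|b|\}$. Extending the definition
of~\cite{abmz}, we say that $aa'$ is a {\em good pair with middle
  $b$} if $[aba']$ and $\Line{ba}=\Line{ba'}$. The next lemma shows
that long pairs with a common line can follow each other on a
geodesic only by forming a good pair.

\begin{lemma}
  \label{lem:good}
  Two distinct $\alpha$-related long pairs that do not overlap have
  the form $ba$ and $ba'$, where $[aba']$, $d(a,b)=|a|$ and
  $d(a',b)=|a'|$.
\end{lemma}

\begin{proof}
  Write them $ab$ and $b'a'$, in the order of their geodesic. Then
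  \[
    |a|+|a'|\geq d(a,a')=d(a,b)+d(b,b')+d(b',a')\geq|a|+d(b,b')+|a'|.
  \]
  So $b=b'$ and equality holds throughout.
\end{proof}

\begin{proposition}
  \label{prop:alpha}
  A line is generated by at most $2h^2+2h\sqrt m$ long pairs that
  are neither simple nor maximal.
\end{proposition}

\begin{proof}
  These pairs are pairwise $\alpha$-related. If they pairwise
  overlap, we apply Corollary~\ref{coro:overlap}. Otherwise, by
  Lemma~\ref{lem:good}, two of them $ba$ and $ba'$ form a good pair
  with middle $b$. We claim that $b$ is interior to each of our
  pairs that does not contain it. Lemmas~\ref{lem:star}
  and~\ref{lem:chains} then give the bound.

  Suppose the claim fails for $ce$. Since $b\in\Line{ce}$, we may
  assume $[bce]$. By Observation~\ref{obs:chain}, we may also assume
  $c\notin I(b,a)$. On the geodesic formed by $ba$ and $ce$,
  directed from $b$ to $c$, the point $a$ thus comes strictly before
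  $c$. So these two pairs are disjoint and do not overlap, which
  contradicts Lemma~\ref{lem:good}.
\end{proof}

It remains to study simple pairs. For a line $\ell$, let $G_\ell$ be
the graph whose edges are the simple long pairs generating $\ell$.
Two simple pairs can neither overlap nor be $\gamma$-related. So
Lemma~\ref{lem:good} shows that disjoint edges of $G_\ell$ are
$\beta$-related, and that two neighbours of a vertex $b$ form a good
pair with middle $b$.

An edge of $G_\ell$ is {\em thick} if it has an end $b$ of degree at
least~3 such that some edge of $G_\ell$ avoids $b$. One thick edge
is enough to make the graph rigid. A similar rigidity is used
in~\cite[Section 4]{achks} for the pairs whose length is half the
diameter.

\begin{proposition}
  \label{prop:thick}
  Let $xy$ be a thick edge of $G_\ell$, of length $\rho$. Then
  $|x|=|y|=\rho$, and every edge of $G_\ell$ can be written $uv$ in
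  such a way that $d(x,u)$ and $d(y,v)$ belong to $\{0,2\rho\}$.
\end{proposition}

\begin{proof}
  Say that $y$ has degree at least~3 and is avoided by some edge.
  Let $uv$ be any edge avoiding $y$, and let $\sigma$ be its length.
  Since $y$ lies on $\Line{uv}$ and $uv$ is simple, we can name its
  ends so that $d(y,v)=\delta+\sigma$, where $\delta=d(y,u)$. For
  every neighbour $a\notin\{u,v\}$ of $y$, the edges $ay$ and $uv$
  are $\beta$-related, with diagonals $yv$ and $au$. Therefore
  \[
    d(a,y)=\sigma,\qquad d(a,v)=\delta,\qquad d(a,u)=\delta+\sigma.
  \]
  The point $v$ is not a neighbour of $y$, because $u$ is interior
  to $yv$. So $y$ has two neighbours $a_1,a_2$ outside $\{u,v\}$.
  They form a good pair with middle $y$, whence
  \[
    2\sigma=d(a_1,a_2)\leq d(a_1,v)+d(v,a_2)=2\delta.
  \]
  As $a_1y$ and $uv$ are long, we also have
  \[
    \delta+\sigma=d(y,v)\leq|y|+|v|\leq2\sigma.
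  \]
  It follows that $\delta=\sigma=|y|$. Now either $x=u$, or $x$ is a
  neighbour of $y$ outside $\{u,v\}$. In both cases $\rho=\sigma$,
  $d(x,u)\in\{0,2\rho\}$ and $d(y,v)=2\rho$.

  We have also shown that all edges at $y$ have length $\rho$. Hence
  $d(x,a)=2\rho$ for every neighbour $a\neq x$ of $y$, which settles
  the edges containing $y$. Finally, Lemma~\ref{lem:good} applied to
  $yx$ and $ya$ gives $|x|=\rho$.
\end{proof}

From now on, a {\em thick pair} is a thick edge of some $G_\ell$.

\begin{corollary}
  \label{coro:thin}
  For any origin, the number of long pairs that are not thick is
  $O(h^2m+hm^{3/2}+nh^{1/2}m^{3/4})$.
\end{corollary}

\begin{proof}
  The pairs that are not simple are counted by
  Propositions~\ref{prop:gamma} and~\ref{prop:alpha}. If all edges
  of $G_\ell$ share a vertex, there are at most $2h\sqrt m$ of them
  by Lemma~\ref{lem:star}. Otherwise, the edges of $G_\ell$ that are
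  not thick form a graph of maximum degree at most~2. They split
  into three matchings, each made of pairwise $\beta$-related pairs.
  We apply Proposition~\ref{prop:beta} three times.
\end{proof}

\section{Proof of the main theorem}

Suppose that Theorem~\ref{thm:main} is false. Then there is a
sequence of metric spaces along which
\begin{equation}
  \label{eq:few}
  hm^{3/2}=o(n^2)\qquad\text{and}\qquad h^2m=o(n^2).
\end{equation}
In particular $n$ tends to infinity. All asymptotic notation refers
to this sequence, and we discard finitely many terms when needed.
Since $nh^{1/2}m^{3/4}=n(hm^{3/2})^{1/2}$,
Corollary~\ref{coro:thin} shows that, whatever the origin, all but
$o(n^2)$ long pairs are thick.

\subsection{Reduction to a sphere}
\label{sec:sphere}

\begin{proposition}
  \label{prop:sphere}
  There are an origin $\omega$, a number $\rho>0$ and a set $Y$ of
  $N=\Omega(n)$ points at distance $\rho$ from $\omega$, such that
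  all but $o(N^2)$ pairs of $Y$ are thick.
\end{proposition}

\begin{proof}
  In any triple of points, a longest pair is long when the third
  point is taken as the origin. So some origin has at least
  $\binom n3/n$ long pairs, and hence at least $n^2/7$ thick pairs.
  The spheres centred at this origin partition $V$, and each thick
  pair lies in one of them by Proposition~\ref{prop:thick}. Thus
  some nonempty sphere $S$ contains at least $n|S|/7$ thick pairs.
  This forces $|S|\geq2n/7$, so $S$ contains $\Omega(n^2)$ thick
  pairs. Let $\rho$ be its radius.

  Call a pair of $S$ {\em far} if its length exceeds $\rho$. Far
  pairs are long and not thick, so there are $o(n^2)$ of them. We
  can therefore choose $\eta=o(1)$ such that at most $\eta n$ points
  of $S$ belong to more than $\eta n$ far pairs. Call these points
  {\em bad}. Let $Y$ be the set of points of $S$ that are at
  distance $2\rho$ from some point of $S$ which is not bad.

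  There are $\Omega(n^2)$ thick pairs in $S$ with no bad end. All
  but at most $m=o(n^2)$ of them share their line with another such
  pair, and then they have an end in $Y$ by
  Proposition~\ref{prop:thick}. Hence $|Y|=\Omega(n)$.

  Let $x\in Y$, and let $u\in S$ be a point that is not bad with
  $d(x,u)=2\rho$. Every point of $S$ at distance less than $\rho$
  from $x$ is far from $u$, so there are at most $\eta n$ such
  points. Thus all but $o(n^2)$ pairs of $Y$ are long, and
  consequently all but $o(n^2)$ are thick.
\end{proof}

\subsection{Bundles and weights}
\label{sec:weights}

All points considered from now on lie in $Y$, while lines are still
those of $V$. Distances in $Y$ are at most $2\rho$, and thick pairs
have length $\rho$. For $x\in Y$ we set
\[
  F(x)=\{u\in Y: d(x,u)>\rho\},\qquad
  D[x]=\{u\in Y: d(x,u)\in\{0,2\rho\}\}.
\]

If two far pairs $va$ and $vb$ generate the same line, then $a$ and
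$b$ cannot be opposite, so they are comparable for $\leq_v$. Hence
the far pairs of $Y$ generating a given line form a graph of maximum
degree at most $h$. We partition its edges greedily into at most
$2h$ nonempty matchings, and call these {\em bundles}. There are at
most $2hm$ of them, and each far pair of $Y$ lies in exactly one.
For each $a\in Y$ we also introduce a {\em trivial bundle}, whose
only member is the loop $aa$.

For a bundle $B$, let $V(B)$ be the set of ends of its members. For
$x\in V(B)$, let $x'$ be the other end of the member containing $x$.
Finally, let
\[
  U(B)=\bigcap_{cc'\in B}\bigl(F(c)\cup F(c')\bigr).
\]
The next lemma says that a large bundle has a large set $U(B)$,
provided that its points have many antipodes in total.

\begin{lemma}
  \label{lem:bundle}
  Let $B$ be a bundle and let $x\in V(B)$.
  \begin{itemize}
  \item[(i)] For each $cc'\in B$, either $x$ is at distance less
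    than $\rho$ from $c$ or $c'$, or $xx'$ and $cc'$ are
    $\gamma$-related pairs of length $2\rho$ and
    $d(x,c)=d(x,c')=\rho$.
  \item[(ii)] We have $D[x]\subseteq U(B)\cup\{x,x'\}$.
  \item[(iii)] No three points of $V(B)$ are pairwise at distance
    $2\rho$.
  \end{itemize}
\end{lemma}

\begin{proof}
  For (i), we may assume that $xx'$ and $cc'$ are distinct far
  pairs. If they are $\alpha$-related, they span two segments longer
  than $\rho$ on a geodesic of length at most $2\rho$. Their first
  ends are then at distance less than $\rho$, and so are their last
  ends. If they are $\beta$-related, the other two sides of their
  parallelogram are shorter than $\rho$, since its diagonals have
  length at most $2\rho$. If they are $\gamma$-related, the
  conclusion follows from $d(x,c)+d(x,c')=d(c,c')\leq2\rho$.

  For (ii), let $d(x,u)=2\rho$, and suppose that $u\notin F(c)\cup
  F(c')$ for some $cc'\in B$. The triangle inequality excludes the
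  first alternative of (i). In the second one $d(c,c')=2\rho$, so
  $u\in I(c,c')=I(x,x')$. Hence $u=x'$.

  For (iii), apply (i) to the member $xx'$. A point of $V(B)$ at
  distance $2\rho$ from $x$ is at distance less than $\rho$ from
  $x'$. Two such points are at distance less than $2\rho$.
\end{proof}

We give a charge of~1 to each bundle, and it sends $w(c)w(c')$ to
each of its members $cc'$. Here $w$ is a positive function on $Y$,
which must satisfy
\begin{equation}
  \label{eq:charge}
  \sum_{cc'\in B}w(c)w(c')\leq1\qquad\text{for every bundle }B.
\end{equation}
We choose it so as to maximize $\sum_{a\in Y}\log w(a)$. This way of
choosing weights is borrowed from the theory of graph
entropy~\cite{entropy}. The maximum exists, because small constant
functions are feasible and the trivial bundles force $w\leq1$. A
bundle is {\em tight} if equality holds in~\eqref{eq:charge}. To
{\em draw} from a tight bundle means to pick a member $cc'$ with
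probability $w(c)w(c')$, and then to order its ends uniformly at
random.

\begin{lemma}
  \label{lem:uniform}
  There is a random tight bundle $B$ such that, if $(x,x')$ is drawn
  from $B$, then each of $x$ and $x'$ is uniformly distributed on
  $Y$.
\end{lemma}

\begin{proof}
  In the variables $\log w(a)$, the objective is linear and the
  constraints~\eqref{eq:charge} are convex and strictly feasible.
  The Karush-Kuhn-Tucker conditions thus give multipliers
  $\lambda_B\geq0$, which vanish unless $B$ is tight, such that
  \[
    \sum_{B\,:\,a\in V(B)}\kappa_B\lambda_B\,w(a)w(a')=1
    \qquad\text{for every }a\in Y.
  \]
  Here $a'$ is taken in $B$, and $\kappa_B$ is~2 if $B$ is trivial
  and~1 otherwise. Summing over $a$ gives $2\sum_B\lambda_B=N$.
  Choose $B$ with probability $2\lambda_B/N$. Given $B$, a point
  $a\in V(B)$ is drawn as $x$ with probability
  $\kappa_Bw(a)w(a')/2$. So $x=a$ with overall probability $1/N$,
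  and the same holds for $x'$ by symmetry.
\end{proof}

\subsection{The final count}
\label{sec:count}

Choose $B$ as in Lemma~\ref{lem:uniform}, and draw $(x,x')$ and
$(c,c')$ from it, independently given $B$. Put
$\mu=\min\{w(c),w(c')\}$. For $X\subseteq Y$, write
$w(X)=\sum_{a\in X}w(a)$. We estimate
\[
  \Phi=\EE\bigl[\mu\,w(U(B))\bigr]
\]
in two ways.

\paragraph{Upper bound}
The far pairs receive a total charge of at most $2hm$. So $\sum_{a\in
  Y}w(a)\,w(F(a))\leq4hm$. Since $U(B)\subseteq F(c)\cup F(c')$, and
since $c$ and $c'$ are uniformly distributed, we obtain
\begin{equation}
  \label{eq:upper}
  \Phi\leq\EE\bigl[w(c)\,w(F(c))+w(c')\,w(F(c'))\bigr]\leq\frac{8hm}{N}.
\end{equation}

\paragraph{Two bundles cover many thick pairs}
Let $B_1$ and $B_2$ be any two bundles. Call $(x,y)\in V(B_1)\times
V(B_2)$ {\em clean} if $xy$ is a thick pair and $y\notin U(B_1)\cup
V(B_1)$.

At most four clean couples generate the same line. Indeed, let
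$(x,y)$ and $(\tilde x,\tilde y)$ be two such couples. We cannot
have $\tilde x\in D[y]$, as this would give $y\in D[\tilde
  x]\subseteq U(B_1)\cup V(B_1)$ by Lemma~\ref{lem:bundle}(ii). So
Proposition~\ref{prop:thick} yields $\tilde x\in D[x]$ and $\tilde
y\in D[y]$. By Lemma~\ref{lem:bundle}(iii), each coordinate takes at
most two values.

For a clean couple $(x,y)$, let $R(x,y)$ be the set of thick pairs
of $Y$ that generate $\Line{xy}$ and avoid $x,x',y,y'$. Here $x'$ is
taken in $B_1$ and $y'$ in $B_2$. By Proposition~\ref{prop:thick}
and Lemma~\ref{lem:bundle}(ii), each pair of $R(x,y)$ can be written
$uv$ with $u\in U(B_1)$ and $v\in U(B_2)$. A given pair belongs to
at most four of these sets. Therefore
\begin{equation}
  \label{eq:product}
  4\,w(U(B_1))\,w(U(B_2))\geq
  \sum_{(x,y)\text{ clean}}\ \sum_{uv\in R(x,y)}w(u)w(v).
\end{equation}

\paragraph{Lower bound}
Take two independent copies $(B_i,x_i,x_i',c_i,c_i',\mu_i)$ of our
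random experiment, for $i=1,2$. Given $B_1$ and $B_2$, the couple
$(x_1,x_2)$ is independent of $\mu_1\mu_2$, and it takes each value
$(x,y)$ with probability at most $w(x)w(x')w(y)w(y')$. We
multiply~\eqref{eq:product} by $\mu_1\mu_2$ and take expectations.
This gives $4\Phi^2\geq\EE[T]$, where
\[
  T=\frac{\mu_1}{w(x_1')}\cdot\frac{\mu_2}{w(x_2')}\cdot
  \sum_{uv\in R(x_1,x_2)}\frac{w(u)w(v)}{w(x_1)w(x_2)}
\]
if $(x_1,x_2)$ is clean, and $T=0$ otherwise. Three facts show that
$T$ is often large.

\begin{itemize}
\item {\em The couple $(x_1,x_2)$ is clean with probability
    $1-o(1)$.} Each of $(x_1,x_2)$, $(c_1,x_2)$ and $(c_1',x_2)$ is
  uniformly distributed on $Y\times Y$. By
  Proposition~\ref{prop:sphere}, all three are thick pairs with
  probability $1-o(1)$. In that case $x_2$ is at distance exactly
  $\rho$ from $c_1$ and $c_1'$, so $x_2\notin U(B_1)$. If moreover
  $x_2\in V(B_1)$, then by Lemma~\ref{lem:bundle}(i) it is an end of
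  a maximal pair of $B_1$. By Proposition~\ref{prop:gamma} there are
  at most $4\sqrt m=o(N)$ such ends, and $x_2$ is independent of
  $B_1$.

\item {\em With probability at least $1/16$, we have $\mu_i\geq
    w(x_i')$ for $i=1,2$.} By symmetry, each of $x_i,x_i',c_i,c_i'$
  has the least weight among these four points (ties allowed) with
  the same probability. This probability is at least $1/4$, and the
  two copies are independent.

\item {\em The pair $x_1x_2$ is rarely among the heaviest for its
    line.} The {\em rank} of a thick pair $xy$ of $Y$ is the number
  of thick pairs $uv$ of $Y$ with $\Line{uv}=\Line{xy}$ and
  $w(u)w(v)\geq w(x)w(y)$. Put $t=N^2/(100m)$. Each line is
  generated by at most $t$ thick pairs of rank at most $t$, as one
  sees by considering the lightest of them. So $x_1x_2$ is such a
  pair with probability at most $2tm/N^2=1/50$.
\end{itemize}

Hence, with probability at least $1/16-1/50-o(1)\geq1/25$, the
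couple $(x_1,x_2)$ is clean, the first two factors of $T$ are at
least~1, and the rank of $x_1x_2$ exceeds $t$. By
Lemma~\ref{lem:star}, at most $8h\sqrt m$ of the pairs counted by
this rank meet $\{x_1,x_1',x_2,x_2'\}$. Each of the others
contributes at least~1 to the sum in $T$. By~\eqref{eq:few} we have
$h\sqrt m=o(t)$, so $T\geq t/2$ on this event. Together
with~\eqref{eq:upper}, this yields
\[
  \frac{256\,h^2m^2}{N^2}\geq4\Phi^2\geq\EE[T]\geq\frac{t}{50}
  =\frac{N^2}{5000\,m}.
\]
Thus $hm^{3/2}=\Omega(N^2)=\Omega(n^2)$, which
contradicts~\eqref{eq:few}. Theorem~\ref{thm:main} is proved, and
Corollaries~\ref{coro:distances} and~\ref{coro:cc} follow by
substituting $h=k+1$ and $h\leq\varepsilon\sqrt n$. \qed

\section*{Discussion}

For constant $h\geq3$, Theorem~\ref{thm:main} is tight because a
complete multipartite graph with parts of size about $n^{1/3}$ has
$O(n^{4/3})$ lines~\cite{chiniforooshan_chvatal}. For $\sqrt n\leq
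h\leq n$, split $n$ vertices into $s=O(n/h)$ paths of at most $h/2$
vertices, choose one end in each path, and make these ends pairwise
adjacent. Three vertices from distinct paths are never collinear. So
geodesics have at most $h$ points, and each line is universal or is
the union of two paths. There are $O(s^2)=O(n^2/h^2)$ lines. This
example also shows that the order $\sqrt n$ in
Corollary~\ref{coro:cc} cannot be increased.

We do not know the right dependence on $h$ between these two ranges,
but some power of $h$ must be lost. Take $s$ groups, each made of
$p$ legs of $k$ points, and give height $jk+i$ to the $i$th point of
each leg of the $j$th group. Define the distance between two points
as the difference of their heights within a leg, as the sum for two
legs of one group, and as the maximum for two different groups. In
this metric space, geodesics have at most $2k+1$ points. The line of
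two points from different groups consists of the lower point and the
group of the higher one. The line of two points from one group
depends only on their legs. So there are at most $ns+sp^2$ lines,
where $n=spk$. With $p$ of order $\sqrt n$ and $h=2k+1$, this is
$O(n^{3/2}/h)$. It would be interesting to decide whether the
minimum number of lines has order $\min\{n^{4/3},n^{3/2}/h\}$ for
$3\leq h\leq\sqrt n$.

Our proof never assumes that there is no universal line, and it does
not settle the Chen-Chvátal conjecture. By Corollary~\ref{coro:cc},
what remains of that conjecture is the case of spaces containing a
geodesic with more than $\varepsilon\sqrt n$ points.

\end{document}
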